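\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Sp}{\sf Sp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bb}{\mathbb}
\newcommand{\fr}{\mathfrak}
\newcommand{\dd}{\partial}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defs}[lem]{Definition}

\begin{document}

\title{The injective spectrum for noetherian domains and enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
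It is shown that every non-empty $T_1$-space is the space of closed points in Gabriel's injective spectrum of a left and right noetherian domain of Krull and global dimension two. The spectrum of this domain is quasi-compact, sober or noetherian precisely when the given space is. As an application, the injective spectrum of a noetherian ring need not be sober, and it need not be spectral in either its Zariski or its Ziegler topology. This solves a problem raised by Gulliver. It is also shown that the injective spectrum of the enveloping algebra of a finite dimensional complex Lie algebra is quasi-compact only when the Lie algebra is abelian, and that of the $n$th Weyl algebra only when $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

The injective spectrum $\Sp R$ of a right noetherian ring $R$, introduced by Gabriel in~\cite[\S VI.3]{Gab}, is a topological space whose points are the isomorphism classes of indecomposable injective right $R$-modules. Its Zariski topology has as a basis of closed subsets the supports
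   $$\Supp M=\{E\in\Sp R\mid\Hom_R(M,E)\ne0\}$$
of finitely generated modules $M$. Gabriel proved that, for commutative $R$, the bijection of Matlis~\cite{Mat} is a homeomorphism between $\Sp R$ and $\Spec R$. Unlike the prime spectrum, $\Sp R$ distinguishes all simple modules, and so it remains informative for rings with few two-sided ideals.

The same sets form a basis of open subsets for the Ziegler topology on $\Sp R$. By theorems of Herzog~\cite{Herzog} and Krause~\cite{Krause} this topology classifies the Serre subcategories of finitely generated modules. We refer the reader to Prest's book~\cite[Chapter~14]{Prest} for the interplay between the two topologies.

Hochster~\cite{Hoc} showed that the prime spectra of commutative rings are precisely the spectral spaces, and that their maximal spectra are precisely the quasi-compact $T_1$-spaces. How much of this survives for $\Sp R$ was investigated by Gulliver~\cite{Gul1,Gul2}. He proved that $\Sp R$ is $T_0$, that its Ziegler topology is sober, and that the Zariski topology for the quantum plane is not noetherian. He left open in~\cite[Section~4]{Gul2} whether $\Sp R$ is always spectral and, in particular, whether its Zariski topology is always sober. For the Ziegler topology the problem is whether the intersection of two quasi-compact open subsets is quasi-compact.

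In this paper we answer these questions in the negative. We do so by determining which spaces arise as the subspace of $\Sp R$ given by the simple modules. Such a subspace is $T_1$, and there turns out to be no other restriction. More precisely, with every field $k$ and every non-empty $T_1$-space $X$ we associate a left and right noetherian $k$-algebra $T$, which is a domain of Krull and global dimension two. The closed points of $\Sp T$ are the injective envelopes of the simple modules, and they form a closed subset homeomorphic to $X$. Moreover, $\Sp T$ is quasi-compact, sober or noetherian if and only if $X$ is (see Theorem~\ref{main}). For example, an infinite cofinite space gives an injective spectrum which is noetherian but not sober (see Corollary~\ref{answers}). Dimension two is the least possible for a domain by Example~\ref{dimone}.

The ring $T$ is a localisation of a ring of differential operators $B[\dd]$. Here $B$ is a principal ideal domain, constructed in Section~\ref{sectionB}, with one maximal ideal for each point of $X$. Every closed subset $F$ of $X$ is recorded by a first order differential equation, which has a non-zero solution in the residue field at $x$ if and only if $x\in F$. The key step is Theorem~\ref{closed}, which says that no operator of any order records a subset that is not closed. In Section~\ref{sectionT} we localise $B[\dd]$ so that a single simple module remains over each point. Principal ideal domains with prescribed residue fields go back to Heitmann~\cite{Heit}, and rings of differential operators with a unique simple module go back to Cozzens~\cite{Coz}, although we do not use their results.

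The last section shows that quasi-compactness already fails for the most familiar noetherian algebras. If $\fr g$ is a finite dimensional complex Lie algebra, then $\Sp U(\fr g)$ is quasi-compact if and only if $\fr g$ is abelian. The injective spectrum of the Weyl algebra $A_n(\bb C)$ is quasi-compact if and only if $n=1$ (see Theorem~\ref{env}).

\section{Injective spectra}\label{sectionsp}

This section contains the facts about supports that are used below. Modules are right modules unless stated otherwise, and a noetherian ring is one that is left and right noetherian. We refer to~\cite{MR} for Ore localisation, Krull dimension and global dimension. Throughout the section $R$ is right noetherian and $E(M)$ is the injective envelope of a module $M$. Topological terms refer to the Zariski topology unless the Ziegler topology is named.

\begin{defs}
A space is {\it sober\/} if every irreducible closed subset is the closure of a unique point. It is {\it spectral\/} if it is sober and quasi-compact, and its quasi-compact open subsets form a basis closed under finite intersections.
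\end{defs}

The quasi-compact open subsets of a spectral space form a basis of closed subsets for another spectral topology~\cite[Proposition~8]{Hoc}. The quasi-compact open subsets of the Ziegler topology are the sets $\Supp M$ with $M$ finitely generated~\cite{Herzog,Krause}. Thus we have the following statement (see~\cite[Section~4]{Gul2}).

\begin{lem}\label{dual}
If the Ziegler topology on $\Sp R$ is spectral, then so is the Zariski topology. In particular, the latter is then quasi-compact and sober.
\end{lem}

\begin{defs}
A non-zero finitely generated module $U$ is {\it compressible\/} if it embeds in each of its non-zero submodules.
\end{defs}

A compressible module $U$ is uniform, because it has a uniform submodule. Hence $E(U)\in\Sp R$. Simple modules are compressible, and so is $R/P$ for any ideal $P$ such that $R/P$ is a domain.

\begin{lem}\label{supp}
Let $M$ be a finitely generated $R$-module.
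\begin{enumerate}
\item $\Supp M=\Supp M'\cup\Supp M/M'$ for every submodule $M'$ of $M$.
\item If $U$ is compressible, then $E(U)\in\Supp M$ if and only if $U$ is a subquotient of $M$. The closure of the point $E(U)$ is $\Supp U$. In particular, $E(S)$ is a closed point for every simple module $S$.
\item Suppose that a central element $t\in R$ annihilates a non-zero element of $E\in\Sp R$. Then $E\in\Supp M$ if and only if $E\in\Supp M/Mt$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The functor $\Hom_R(-,E)$ is exact for every injective $E$.

(2). The image of a non-zero map $M\to E(U)$ meets $U$ non-trivially, and hence contains a copy of $U$. The converse follows from (1). We also see from (1) that $E(U)\in\Supp M$ implies $\Supp U\subseteq\Supp M$, which identifies the closure. If $S$ is simple, then $\Supp S=\{E(S)\}$.

(3). Let $\varphi:M\to E$ have image $N\ne0$. As $N$ is noetherian, $Nt^n\cap\ann_N(t^n)=0$ for large $n$. Since $E$ is uniform, $\ann_N(t)\ne0$, and so $Nt^n=0$ for large $n$. Take the greatest $n\geq0$ with $Nt^n\ne0$. Then $m\mapsto\varphi(m)t^n$ is a non-zero homomorphism vanishing on $Mt$. The converse is clear.
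\end{proof}

\begin{ex}[cf.~{\cite[Section~4]{Gul1}}]\label{dimone}
Let $R$ be a right noetherian domain of Krull dimension at most one. Then $R/I$ has finite length for every non-zero right ideal $I$. So every finitely generated module has a finite filtration whose factors are simple or isomorphic to $R$. By Lemma~\ref{supp} the point $E(R)$ is dense, and every proper closed subset is a finite set of closed points. Hence $\Sp R$ is noetherian and sober.
\end{ex}

\section{Differential operators}\label{sectiondiff}

If $C$ is a commutative ring with a derivation $\delta$, we write $C[\dd]$ for the Ore extension with relations $\dd f=f\dd+\delta f$, $f\in C$. In this section $L$ is a differential field of any characteristic, so that $L[\dd]$ is a principal left and right ideal domain. The logarithmic derivative $\ell(g)=\delta g/g$ is a homomorphism from $L^\times$ to the additive group of $L$.

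For $b\in L$ put $V(b)=L[\dd]/(\dd-b)L[\dd]$. This module is one-dimensional over $L$, and its canonical generator $e$ satisfies
   $$(eg)\dd=(eg)(b-\ell(g)),\quad g\in L^\times.$$
Therefore
   \begin{equation}\label{rankone}
    V(b)\cong V(b')\quad\Longleftrightarrow\quad b-b'\in\ell(L^\times).
   \end{equation}

\begin{defs}
A non-zero operator $c\in L[\dd]$ {\it has a trivial factor\/} if $c=c_1(\dd-b)c_2$ for some $c_1,c_2\in L[\dd]$ and $b\in\ell(L^\times)$.
\end{defs}

\begin{lem}\label{trivial}
A non-zero operator $c$ has a trivial factor if and only if $V(0)$ is a composition factor of $L[\dd]/cL[\dd]$. A product of non-zero operators has a trivial factor if and only if one of them does.
\end{lem}

\begin{proof}
Filtrations of $L[\dd]/cL[\dd]$ correspond to factorisations $c=p_1\cdots p_n$, the factors of the filtration being $L[\dd]/p_iL[\dd]$. Such a factor is one-dimensional exactly when $p_i=(\dd-b)f$ with $b\in L$ and $f\in L^\times$. Both statements now follow from~\eqref{rankone} and the Jordan--H\"older theorem.
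\end{proof}

The next statement is a form of Gauss's lemma. It will be applied to several different valuations.

\begin{lem}\label{gauss}
Let $O$ be a discrete valuation ring with fraction field $L$, uniformiser $\pi$ and residue field $\bar L$. Suppose that $\delta O\subseteq O$ and $\delta\pi\in\pi O$, so that $\bar L$ is a differential field. Denote reduction by a bar, and put $\alpha=\overline{\ell(\pi)}$.
\begin{enumerate}
\item If $b\in\ell(L^\times)$, then $b\in O$ and $\bar b\in\bb Z\alpha+\ell(\bar L^\times)$.
\item Let $c\in O[\dd]$ and $\bar c\ne0$. If $c=c_1(\dd-b)c_2$ with $c_1,c_2\in L[\dd]$ and $b\in O$, then
   $$\bar c=d_1(\dd-\bar b-r\alpha)d_2$$
for some $d_1,d_2\in\bar L[\dd]$ and $r\in\bb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). If $g=\pi^ng_0$ with $g_0\in O^\times$, then $\ell(g)=n\ell(\pi)+\ell(g_0)$.

(2). One has $\pi^r\dd\pi^{-r}=\dd-r\ell(\pi)$ for $r\in\bb Z$. So conjugation by $\pi$ is an automorphism of $O[\dd]$, and $\pi O[\dd]$ is an ideal whose quotient is the domain $\bar L[\dd]$. Write $c_1=c_1'\pi^r$ and $c_2=\pi^sc_2'$, where $c_1',c_2'\in O[\dd]$ have non-zero reductions. Then
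   $$c=c_1'(\dd-b-r\ell(\pi))\pi^{r+s}c_2'.$$
The right hand side is $\pi^{r+s}$ times an element of $O[\dd]$ with non-zero reduction. Hence $r+s=0$, and we may reduce the displayed equality.
\end{proof}

\begin{cor}\label{constant}
Suppose $L=L_0(z)$, where $L_0$ is a differential subfield, $z$ is transcendental over $L_0$ and $\delta z=0$. Let $f\in L_0^\times$.
\begin{enumerate}
\item If $b\in L_0$, then $b+zf\notin\ell(L^\times)$.
\item If $c\in L_0[\dd]$, then $c+zf$ is non-zero and has no trivial factor in $L[\dd]$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{gauss} to $O=L_0[z^{-1}]_{(z^{-1})}$ and $\pi=z^{-1}$. In (1) the element $b+zf$ is not in $O$. In (2) the operator $z^{-1}(c+zf)$ lies in $O[\dd]$ and reduces to $f$, which has no factor of order one.
\end{proof}

\section{The differential ring of a $T_1$-space}\label{sectionB}

{\it In Sections~\ref{sectionB}--\ref{sectionmain} we fix a field $k$ and a non-empty $T_1$-space $X$.} The letters $F,G$ stand for non-empty closed subsets of $X$.

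Let $K$ be the field of rational functions over $k$ in the independent variables
   $$z_n\ \ (n\geq1),\qquad a_F\ \ (\textrm{all }F),\qquad t_x\ \ (x\in X),\qquad y^{(i)}_{x,F}\ \ (x\in F,\ i\geq0).$$
We write $y_{x,F}=y^{(0)}_{x,F}$. Define a $k$-linear derivation of $K$ by
   $$\delta z_n=\delta a_F=\delta t_x=0,\qquad\delta y^{(i)}_{x,F}=y^{(i+1)}_{x,F}.$$

Given $x\in X$, put
   $$w^{(i)}_{x,F}=t_x^{-1}\big(y^{(i+1)}_{x,F}-a_Fy^{(i)}_{x,F}\big),\quad F\ni x,\ i\geq0.$$
Replacing every $y^{(i+1)}_{x,F}$ by $w^{(i)}_{x,F}$, for this fixed $x$, is an invertible triangular change of variables. It gives another system of independent variables for $K$, in which
   \begin{equation}\label{newder}
    \delta y_{x,F}=a_Fy_{x,F}+t_xw^{(0)}_{x,F},\qquad\delta w^{(i)}_{x,F}=w^{(i+1)}_{x,F}.
   \end{equation}
Let $L_x$ be the subfield generated over $k$ by all variables of the new system except $t_x$ and the $y_{x,F}$, $F\ni x$. It is a differential subfield of $K$ and contains $t_{x'}$ for $x'\ne x$. Note that each element of $K$ belongs to $L_x$ for all but finitely many $x$.

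Let $O_x$ be the localisation of the polynomial ring $L_x[t_x,\,y_{x,F}\mid F\ni x]$ at the prime ideal $(t_x)$. It is a discrete valuation ring of $K$, whose valuation we denote by $v_x$. By~\eqref{newder} it is stable under $\delta$. If $u_{x,F}$ is the residue of $y_{x,F}$, the differential residue field is
   \begin{equation}\label{residue}
    K_x=L_x(u_{x,F}\mid F\ni x),\qquad\delta u_{x,F}=a_Fu_{x,F},
   \end{equation}
and the $u_{x,F}$ are algebraically independent over $L_x$.

None of these changes of variables involves the $z_n$. So, if $z$ is one of the $z_n$, then $K_x=K_x'(z)$, where $K_x'$ is the differential subfield generated by the remaining variables. The residue of any element of $O_x$ not involving $z$ lies in $K_x'$. In particular, if $f,g\in K$ do not involve $z$, then
   \begin{equation}\label{min}
    v_x(f+zg)=\min(v_x(f),v_x(g))\quad\textrm{for all }x\in X.
   \end{equation}

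\begin{defs}
The {\it differential ring of $X$\/} is $B=\bigcap_{x\in X}O_x$ with the derivation $\delta$.
\end{defs}

\begin{lem}\label{pid}
The ring $B$ is a principal ideal domain, $K$ is obtained from it by inverting all the $t_x$, and $B/t_xB=K_x$ for every $x\in X$.
\end{lem}

\begin{proof}
If $f\in K^\times$, then $v_x(f)=0$ for almost all $x$, and $f\prod_xt_x^{-v_x(f)}$ is a unit of $B$. This proves the second statement. It also shows that $B\cap t_xO_x=t_xB$ and that $O_x$ is the localisation of $B$ at this prime ideal.

For the first statement we use the classical argument for Kronecker function rings. In a non-zero ideal $I$ choose $f\ne0$ with $\sum_xv_x(f)$ minimal. Given $g\in I$, choose $z=z_n$ occurring in neither $f$ nor $g$. As $f+zg\in I$, formula~\eqref{min} and minimality give $v_x(g)\geq v_x(f)$ for all $x$. Thus $I=fB$. Finally, the non-zero prime ideal $t_xB$ is maximal, and so $B/t_xB=O_x/t_xO_x$.
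\end{proof}

Put $R=B[\dd]$. It is a noetherian domain in which the $t_x$ are central. Inverting them gives $K[\dd]$, whereas $R/t_xR=K_x[\dd]$. We write $c_x$ for the image of $c\in R$ in $K_x[\dd]$, and call $c$ {\it primitive\/} if $c_x\ne0$ for all $x\in X$. Products of primitive elements are primitive. Every non-zero element of $K[\dd]$ is uniquely of the form $\theta c$, where $c$ is primitive and $\theta$ is a Laurent monomial in the $t_x$. It lies in $R$ if and only if $\theta$ has no negative exponents. It follows that
   \begin{equation}\label{saturated}
    cK[\dd]\cap R=cR\quad\textrm{for every primitive }c.
   \end{equation}

\begin{defs}
For $\theta$ and $c$ as above, set
   $$Z(\theta c)=\{x\in X\mid c_x\textrm{ has a trivial factor in }K_x[\dd]\}.$$
\end{defs}

By Lemma~\ref{trivial} one has $Z(cc')=Z(c)\cup Z(c')$ for all non-zero $c,c'\in K[\dd]$. Clearly, $Z(f)=\emptyset$ for $f\in K^\times$ and $Z(\dd)=X$.

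\begin{thm}\label{closed}
The subset $Z(c)$ is closed in $X$ for every non-zero $c\in K[\dd]$. Moreover, $Z(\dd-a_F)=F$ for every $F$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the additive group generated by the $a_F$. We first consider $c=\dd-b$ with
   $$b=\sum_Fm_Fa_F+\ell(g)\in\Lambda+\ell(K^\times),$$
where the $m_F$ lie in the image of $\bb Z$ in $k$. By Lemma~\ref{gauss}(1) applied to $O_x$, we have $b\in B$, and the residue of $b$ in $K_x$ is congruent to $\sum m_Fa_F$ modulo $\ell(K_x^\times)$. So, by~\eqref{rankone} and Lemma~\ref{trivial}, $x\in Z(c)$ if and only if $\sum m_Fa_F\in\ell(K_x^\times)$.

This holds if $x$ lies in every $F$ with $m_F\ne0$, because $a_F=\ell(u_{x,F})$ for $F\ni x$. Suppose instead that $m_G\ne0$ and $x\notin G$. By~\eqref{residue} the variables of $K_x$ other than $a_G$ generate a differential subfield. Corollary~\ref{constant}(1) with $z=a_G$ then gives $\sum m_Fa_F\notin\ell(K_x^\times)$. We have shown that
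   \begin{equation}\label{firstorder}
    Z(\dd-b)=\bigcap_{m_F\ne0}F,
   \end{equation}
the empty intersection being $X$. In particular, $Z(\dd-a_F)=F$.

To prove that $Z(c)$ is always closed, we may assume that $c$ is primitive and irreducible in $K[\dd]$. Since $X$ is $T_1$, we may also assume that $Z(c)$ is infinite. Then there is $x\in Z(c)$ such that $c\in L_x[\dd]$. For this point $c_x$ is just $c$, regarded as an operator over the extension $K_x$ of $L_x$.

A trivial factor of $c_x$, together with its cofactors, involves only finitely many of the $u_{x,F}$, say $u_1,\ldots,u_n$. Put $L^j=L_x(u_1,\ldots,u_j)$ for $0\leq j\leq n$. We claim that for each $j$ there is a factorisation
   $$c=c_1(\dd-b)c_2,\qquad c_1,c_2\in L^j[\dd],\quad b\in\Lambda+\ell((L^j)^\times).$$
This is true for $j=n$. To pass from $j$ to $j-1$, apply Lemma~\ref{gauss} to $O=L^{j-1}[u_j]_{(u_j)}$ and $\pi=u_j$. Its hypotheses hold by~\eqref{residue}, the residue field is $L^{j-1}$, and $\alpha=\ell(u_j)\in\Lambda$. Reduction fixes $c$ and the elements of $\Lambda$. Part (1) of the lemma shows that $b\in O$ and $\bar b\in\Lambda+\ell((L^{j-1})^\times)$, and part (2) gives the required factorisation over $L^{j-1}$.

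For $j=0$ the factorisation takes place over $L_x$, which is also a differential subfield of $K$. As $c$ is irreducible in $K[\dd]$, we get $c_1,c_2\in K^\times$. Hence $Z(c)=Z(\dd-b)$, and this set is closed by~\eqref{firstorder}.
\end{proof}

\section{The noetherian domain of a $T_1$-space}\label{sectionT}

Consider the multiplicatively closed set
   $$\Sigma=\{c\in R\mid c\textrm{ is primitive and }Z(c)=\emptyset\}.$$

\begin{lem}\label{ore}
$\Sigma$ is a left and right Ore set in $R$.
\end{lem}

\begin{proof}
Let $c$ be primitive. Lemmas~\ref{supp}(2),(3) and~\ref{trivial} show that $x\in Z(c)$ if and only if the simple module $R/(t_xR+\dd R)$ is a subquotient of $R/cR$.

Now let $c\in\Sigma$ and $r\in R$. The right ideal $\{d\in K[\dd]\mid rd\in cK[\dd]\}$ is non-zero, because $K[\dd]/cK[\dd]$ is finite dimensional over $K$. Let $c'$ be a primitive generator for it. By~\eqref{saturated} left multiplication by $r$ induces a monomorphism $R/c'R\to R/cR$. Therefore $rc'\in cR$ and $Z(c')\subseteq Z(c)=\emptyset$. This is the right Ore condition.

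The anti-automorphism of $R$ which fixes $B$ pointwise and sends $\dd$ to $-\dd$ induces an anti-automorphism of each $K_x[\dd]$. The latter sends $\dd-b$ to $-(\dd+b)$, and so preserves the property of having a trivial factor. Thus $\Sigma$ is preserved, and the left Ore condition follows.
\end{proof}

\begin{defs}
The {\it noetherian domain of $X$\/} is the Ore localisation $T=R\Sigma^{-1}=\Sigma^{-1}R$. For $x\in X$ put $T_x=T/t_xT$ and $S_x=T_x/\dd T_x$.
\end{defs}

By construction, $T$ is a noetherian domain and a $k$-algebra.

\begin{prop}\label{fibre}
The ring $T_x$ is a principal ideal domain, it is not a division ring, and $S_x$ is its only simple module. If $0\ne d\in K_x[\dd]$, then $T_x/dT_x$ has finite length, and it is non-zero if and only if $d$ has a trivial factor.
\end{prop}

\begin{proof}
The ring $T_x$ is the Ore localisation of $K_x[\dd]$ at the image $\Sigma_x$ of $\Sigma$. We claim that $\Sigma_x$ consists of all non-zero operators without a trivial factor. Let $d$ be such an operator and lift it to $c'\in R$. Choose $z=z_n$ occurring in no coefficient of $c'$, and put $c=c'+zt_x$. Then $c_x=d$. If $x'\ne x$, the residue of $t_x$ in $K_{x'}$ is non-zero. So $c_{x'}$ is non-zero and has no trivial factor by Corollary~\ref{constant}(2). Hence $c\in\Sigma$, as claimed.

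It follows that every simple $K_x[\dd]$-module other than $V(0)$ is $\Sigma_x$-torsion. On the other hand, $V(0)$ is $\Sigma_x$-torsionfree. Indeed, if $d\ne0$ annihilates one of its non-zero elements, then $V(0)$ is a quotient of $K_x[\dd]/dK_x[\dd]$ and $d$ has a trivial factor. Thus $V(0)$ localises to the simple module $S_x$. By exactness of localisation, the length of $T_x/dT_x$ is the multiplicity of $V(0)$ in $K_x[\dd]/dK_x[\dd]$, and all its composition factors are isomorphic to $S_x$. Every one-sided ideal of $T_x$ is generated by an element of $K_x[\dd]$, and $\dd$ is not invertible in $T_x$. All the statements follow.
\end{proof}

The modules $S_x$ are pairwise non-isomorphic, because $t_{x'}$ is invertible in $T_x$ for $x'\ne x$. Denote by $\mathcal P$ the set of primitive elements $p\in R$ which are irreducible in $K[\dd]$ and satisfy $Z(p)\ne\emptyset$.

\begin{prop}\label{filtration}
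The $T$-modules
   \begin{equation}\label{list}
    T,\qquad T/pT\ \ (p\in\mathcal P),\qquad T_x\ \ (x\in X),\qquad S_x\ \ (x\in X)
   \end{equation}
are compressible, and every proper quotient of $T/pT$ or of $T_x$ has finite length. Every non-zero $T$-module contains one of the modules~\eqref{list}. Consequently, every finitely generated $T$-module has a finite filtration with factors from this list, and the $S_x$ are the only simple $T$-modules.
\end{prop}

\begin{proof}
In the first statement only $M=T/pT$ needs an argument. By Proposition~\ref{fibre} the module $M/Mt_x=T_x/p_xT_x$ has finite length for all $x$ and is non-zero for $x\in Z(p)$. In particular, $M\ne0$. Each $t_x$ acts injectively on $M$, because $p_x$ is a non-zero element of the domain $T_x$.

Let $J$ be a right ideal of $T$ properly containing $pT$. As $J=(J\cap R)T$, the right ideal $J\cap R$ properly contains $pR$. By~\eqref{saturated} and irreducibility of $p$, it generates the unit right ideal of $K[\dd]$. So $J$ contains a monomial $\theta$ in the $t_x$, and $J/pT$ contains $M\theta\cong M$. Thus $M$ is compressible. Also, $T/J$ is a quotient of the finite length module $M/M\theta$.

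Next, let $N\ne0$ be any $T$-module. If some $t_x$ annihilates a non-zero element of $N$, then $N$ contains $T_x$ or $S_x$ by Proposition~\ref{fibre}. Otherwise let $J$ be the annihilator of a non-zero element of $N$. All the $t_x$ act injectively on $R/(J\cap R)$, so $J\cap R$ is the intersection of $R$ with a right ideal of $K[\dd]$. By~\eqref{saturated} either $J=0$, in which case $N$ contains $T$, or $J=cT$ with $c$ primitive. In the latter case $c$ is not a unit, and we can write $c=p_1\cdots p_n$ with each $p_i$ primitive and irreducible in $K[\dd]$. Then $T/cT$ has a filtration with factors $T/p_iT$. These vanish when $Z(p_i)=\emptyset$, and the lowest non-zero factor is a submodule of $N$ from the list.

Filtrations exist by the ascending chain condition. Finally, $T$ and $T_x$ are not simple, and $0\ne Mt_x\ne M$ for $M=T/pT$ and $x\in Z(p)$.
\end{proof}

\begin{cor}\label{dimension}
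The ring $T$ has Krull dimension two and global dimension two.
\end{cor}

\begin{proof}
By the proof of Lemma~\ref{ore}, $T$ is isomorphic to its opposite, so it is enough to consider right modules. A proper cyclic module is torsion over the domain $T$. It is therefore filtered by modules $T/pT$, $T_x$ and $S_x$, which have Krull dimension at most one. Hence $T$ has Krull dimension at most two. Equality holds because $t_x$ is regular and $T/t_xT$ has Krull dimension one.

The modules $T/pT$ and $T_x$ have projective dimension at most one. Since $S_x$ has projective dimension one over $T_x$, it has projective dimension two over $T$ by change of rings~\cite[Theorem~7.3.5]{MR}. It remains to apply Proposition~\ref{filtration}.
\end{proof}

\section{The injective spectrum of the domain $T$}\label{sectionmain}

We identify $x\in X$ with the point $E(S_x)$ of $\Sp T$. By Proposition~\ref{filtration} every point of $\Sp T$ is the injective envelope of a module $U$ from the list~\eqref{list}. By Lemma~\ref{supp} its closure is $\Supp U$, and the support of any finitely generated module is a finite union of such closures.

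\begin{lem}\label{closures}
One has $\Supp T=\Sp T$ and
   $$\Supp T/pT=\{E(T/pT)\}\cup Z(p),\qquad\Supp T_x=\{E(T_x),x\},\qquad\Supp S_x=\{x\}.$$
None of the points $E(T)$, $E(T/pT)$, $E(T_x)$ belongs to $X$.
\end{lem}

\begin{proof}
A compressible module which is not simple has zero socle. This gives the last statement. Let $U$ be $T/pT$ or $T_x$, and let $U\to E$ be a non-zero map with $E\in\Sp T$. If it is injective, then $E=E(U)$. Otherwise its image has finite length, and $E\in X$. The only simple subquotient of $T_x$ is $S_x$. By Lemma~\ref{supp}(3), $x\in\Supp T/pT$ if and only if $x\in\Supp T_x/p_xT_x$. By Proposition~\ref{fibre} this means that $x\in Z(p)$.
\end{proof}

Since $Z(\dd)=Z(\dd-a_X)=X$, both $\dd$ and $\dd-a_X$ belong to $\mathcal P$.

\begin{lem}\label{meet}
$X=\Supp T/\dd T\cap\Supp T/(\dd-a_X)T$.
\end{lem}

\begin{proof}
By Lemma~\ref{closures} we have to show that the two modules have different injective envelopes. If not, then $T/\dd T$ embeds in $M=T/(\dd-a_X)T$ by compressibility. Clearing denominators shows that every non-zero $R$-submodule of $M$ meets the image of $R/(\dd-a_X)R$. So the images of $R/\dd R$ and $R/(\dd-a_X)R$ in $M$ have a non-zero intersection $W$, on which all the $t_x$ act injectively. After inverting the $t_x$, the module $W$ becomes a non-zero subquotient of both simple $K[\dd]$-modules $V(0)$ and $V(a_X)$. By~\eqref{rankone} we get $a_X\in\ell(K^\times)$. This contradicts Corollary~\ref{constant}(1), because the original variables other than $a_X$ generate a differential subfield of $K$.
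\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $k$ be a field and $X$ a non-empty $T_1$-space. There is a noetherian $k$-algebra $T$, which is a domain of Krull and global dimension two, with the following properties.
\begin{enumerate}
\item The closed points of $\Sp T$ are the injective envelopes of the simple modules. They form a closed subset homeomorphic to $X$.
\item $\Sp T$ is quasi-compact if and only if $X$ is.
\item $\Sp T$ is sober if and only if $X$ is.
\item $\Sp T$ is noetherian if and only if $X$ is.
\item If $X$ is infinite, then the Ziegler topology on $\Sp T$ has two quasi-compact open subsets whose intersection is not quasi-compact.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be the noetherian domain of $X$. Its dimensions are given by Corollary~\ref{dimension}.

(1). The subset $X$ consists of the injective envelopes of all simple modules by Proposition~\ref{filtration}. By Lemma~\ref{closures} its points are closed and the closure of every point meets it. So it is the set of closed points. It is closed by Lemma~\ref{meet}.

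The support of a finitely generated module meets $X$ in a finite union of sets of the form $X$, $Z(p)$ or $\{x\}$. By Theorem~\ref{closed} such a union is closed in the given topology of $X$. Conversely, the same theorem gives $F=X\cap\Supp T/(\dd-a_F)T$ for every non-empty closed subset $F$. Hence the subspace topology on $X$ is the given one.

Each of the properties in (2)--(4) passes to closed subspaces. We prove the converse implications.

(2). Every non-empty closed subset of $\Sp T$ meets $X$. So open subsets which cover $X$ also cover $\Sp T$.

(3). The space $\Sp T$ is $T_0$ by~\cite[Corollary~3.5]{Gul1}, and it is the closure of $E(T)$. Let $C$ be a proper irreducible closed subset. It lies in a proper basic closed subset, and hence in $\Supp U$ for some module $U\ne T$ from the list~\eqref{list}. If $E(U)\in C$, then $C$ is the closure of $E(U)$. Otherwise $C\subseteq X$ by Lemma~\ref{closures}, and $C$ has a generic point because $X$ is sober.

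(4). By Lemma~\ref{closures} every proper closed subset of $\Sp T$ lies in the union of $X$ and a finite set. This union is noetherian if $X$ is.

(5). By Lemma~\ref{meet} the set $X$ is the intersection of two quasi-compact open subsets of the Ziegler topology. It is discrete in this topology, because $\{x\}=\Supp S_x$.
\end{proof}

Together with Lemma~\ref{supp}(2), the theorem gives the following counterpart of Hochster's description of maximal spectra.

\begin{cor}\label{hochster}
A non-empty topological space is homeomorphic to the subspace
   $$\{E(S)\mid S\textrm{ is a simple module}\}\subseteq\Sp A$$
for some right noetherian ring $A$ if and only if it is $T_1$.
\end{cor}

We also obtain the answer to Gulliver's problem.

\begin{cor}\label{answers}
Over any field there are noetherian domains of Krull and global dimension two whose injective spectra are, respectively,
\begin{enumerate}
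\item noetherian, but not sober;
\item sober, but not quasi-compact;
\item sober and quasi-compact, but not spectral.
\end{enumerate}
In each case neither the Zariski topology nor the Ziegler topology is spectral.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to an infinite cofinite space, an infinite discrete space and the interval $[0,1]$ respectively. In the last case note that a closed subspace of a spectral space is spectral, whereas $[0,1]$ is not. The final statement follows from Lemma~\ref{dual}.
\end{proof}

\begin{rem}
If $k$ is countable and $X$ is a countably infinite cofinite space, then $T$ is countable. So sobriety already fails for a countable noetherian domain.
\end{rem}

\section{The injective spectrum of an enveloping algebra}\label{sectionenv}

In this section the ground field is $\bb C$. Enveloping algebras and Weyl algebras are isomorphic to their opposites, and we work with left modules.

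\begin{lem}\label{criterion}
Let $A$ be a noetherian ring with finitely generated modules $N,M_1,M_2,\ldots$ such that
\begin{enumerate}
\item[(a)] for every $m$, the modules $N,M_1,\ldots,M_m$ have a common simple subquotient;
\item[(b)] no point of $\Sp A$ lies in the supports of all these modules.
\end{enumerate}
Then $\Sp A'$ is not quasi-compact for any noetherian ring $A'$ having $A$ as a factor ring.
\end{lem}

\begin{proof}
Write $A=A'/I$. By (a) the supports of these modules in $\Sp A'$ have the finite intersection property. If $E$ lay in all of them, then $\ann_E(I)$ would be an indecomposable injective $A$-module contradicting (b).
\end{proof}

We shall verify (b) as follows. If $E\in\Supp N\cap\Supp M_m$, then the images of non-zero maps $N\to E$ and $M_m\to E$ intersect in a non-zero submodule $W_m$ of $E$. This submodule is a subquotient of both $N$ and $M_m$.

Put $r_m=(1+3^m)/2$ for $m\geq1$. The progression $r_m+3^m\bb Z$ consists of the integers $j$ with $2j\equiv1\pmod{3^m}$. Thus
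   \begin{equation}\label{progress}
    \bigcap_{m\geq1}(r_m+3^m\bb Z)=\emptyset.
   \end{equation}
On the other hand, $s(l,m)=3^{-l}(r_m-r_l)$ is a non-negative integer whenever $l\leq m$.

\begin{thm}\label{env}
The following statements are true.
\begin{enumerate}
\item The injective spectrum of the Weyl algebra $A_n(\bb C)$, $n\geq1$, is quasi-compact if and only if $n=1$.
\item If $\fr g$ is a finite dimensional complex Lie algebra, then $\Sp U(\fr g)$ is quasi-compact if and only if $\fr g$ is abelian.
\end{enumerate}
In particular, neither the Zariski topology nor the Ziegler topology is spectral if $n\geq2$, respectively if $\fr g$ is not abelian.
\end{thm}

\begin{proof}
(1). The case $n=1$ is covered by Example~\ref{dimone}. Let $n\geq2$ and $A=A_n(\bb C)$, with the usual generators $x_i,\dd_i$. Put $h=x_1\dd_1$, $t=x_2$ and
   \begin{equation}\label{family}
    g_m=h-3^{-m}(t-r_m),\qquad N=A/Ah,\qquad M_m=A/Ag_m.
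   \end{equation}

The elements $h$ and $t$ commute, $\ad h$ is diagonalisable with integer eigenvalues, and $\ad t$ is locally nilpotent. Hence each element of $N$ is annihilated by a product of operators $h-i$, and each element of $M_m$ by a product of operators $g_m-i$, where $i\in\bb Z$. Suppose that $E$ lies in all the supports. Then $W_m$ contains a common eigenvector for $h$ and $g_m$ with integer eigenvalues. It is an eigenvector for $t$ with eigenvalue in $r_m+3^m\bb Z$. The generalised eigenspaces of $t$ in $E$ are submodules, because $\ad t$ is locally nilpotent. As $E$ is uniform, $t$ has only one eigenvalue on $E$. This contradicts~\eqref{progress} and proves condition (b) of Lemma~\ref{criterion}.

For (a) take the simple module $V=A/(A(t-r_m)+\sum_{i\ne2}A\dd_i)$ with canonical generator $v$. Then $hv=0$, and $g_l$ annihilates the non-zero element $x_1^{s(l,m)}v$ for $l\leq m$. So $V$ is a quotient of each of $N,M_1,\ldots,M_m$.

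(2). If $\fr g$ is abelian, then $\Sp U(\fr g)\cong\Spec U(\fr g)$ is quasi-compact. Suppose that it is not. By Lemma~\ref{criterion} it suffices to verify (a) and (b) for $A=U(\fr g)$ when all proper quotients of $\fr g$ are abelian. If such a Lie algebra is not solvable, it is simple. If it is solvable, then Lie's theorem provides a one-dimensional ideal $\bb Cx$, which must equal $[\fr g,\fr g]$. The centre lies in $\bb Cx$, for otherwise $\fr g$ would have a proper non-abelian quotient. So $\fr g$ is a Heisenberg algebra if $x$ is central. If $x$ is not central, choose $h$ with $[h,x]=x$. Then $\fr g=\bb Cx\oplus\ker(\ad h)$ and the second summand is abelian. Its elements commuting with $x$ are central, and hence zero. Therefore $\fr g=\bb Cx\oplus\bb Ch$. We treat the three cases in turn.

{\it The simple case.} Let $h$ be the element of a Cartan subalgebra on which all simple roots take the value $1$, and let $t$ be the Casimir element. Define $g_m$, $N$ and $M_m$ by~\eqref{family}. The proof of (b) given in (1) applies without change.

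The symbol $\bar t\in S(\fr g)$ of $t$ is a non-degenerate quadratic form in at least three variables, and so it is irreducible. In particular, it is a non-zero element of the domain $\operatorname{gr}N=S(\fr g)/(h)$. Comparing degrees gives $(t-r_m)N\ne N$. Let $V$ be a simple quotient of $N/(t-r_m)N$. If $l\leq m$ and $s=s(l,m)$, then $g_l+s$ annihilates the canonical generator of $V$. So (a) will follow once we embed $A/A(g_l+s)$ in $M_l$.

Let $f$ be a root vector with $[h,f]=-f$. Since $(g_l+s)f^s=f^sg_l$, right multiplication by $f^s$ gives a map $A/A(g_l+s)\to M_l$. Suppose that $u\in A$ represents a non-zero element of its kernel and has the least possible degree. Then $uf^s\in Ag_l$, so $\bar t$ divides the symbol of $uf^s$, and hence that of $u$. Subtracting a left multiple of $g_l+s$ lowers the degree of $u$, which is a contradiction.

{\it The Heisenberg case.} Let $p_i,q_i,z$ be the standard basis, with $[p_i,q_i]=z$. Put
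   $$h=q_1p_1,\qquad g_m=h-3^{-m}(1-r_mz),\qquad N=A/Ah,\qquad M_m=A/Ag_m.$$
The algebra $A$ is spanned by elements $u$ with $[h,u]=izu$, $i\in\bb Z$. So each element of $N$ is annihilated by a product of operators $h-iz$, and each element of $M_m$ by a product of operators $g_m-iz$. All these operators commute. If $E$ lies in all the supports, then some non-zero element of $W_m$ is annihilated by $h-iz$ and $g_m-i'z$ for suitable integers $i,i'$. It is then annihilated by $1-jz$, where $j=r_m+3^m(i-i')$. The central element $z$ has at most one eigenvalue on the uniform module $E$. Thus $j$ does not depend on $m$, contrary to~\eqref{progress}. This proves (b).

For (a) take the simple module $V=\bb C[q_1,\ldots,q_n]$ on which $z$ acts as $r_m^{-1}$ and $p_i$ acts as $r_m^{-1}\dd/\dd q_i$. Here $h$ annihilates $1$, and $g_l$ annihilates $q_1^{s(l,m)}$ for $l\leq m$.

{\it The two-dimensional case.} Let $[h,x]=x$, and put $N=A/A(h-x)$ and $M_m=A/A(h-m)$. Both are free of rank one over $\bb C[x]$. Denote by $\bb C_j$ the one-dimensional module on which $x$ acts as $0$ and $h$ acts as $j$. Then $x^iN/x^{i+1}N\cong\bb C_i$ and $x^iM_m/x^{i+1}M_m\cong\bb C_{m+i}$ for $i\geq0$. So $\bb C_m$ is a subquotient of $N,M_1,\ldots,M_m$, which gives (a).

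The element $h$ is diagonalisable on $M_m$ with eigenvalues $m,m+1,\ldots$, whereas on $N$ it raises the degree in $x$ by one. Suppose that $E$ lies in all the supports. Then $W_1$ does not embed in $N$. It is therefore contained in a proper quotient of $N$, and so it is finite dimensional. By Lie's theorem the socle of $E$ is some $\bb C_j$. This is a subquotient of every $M_m$ by Lemma~\ref{supp}(2). Hence $j\in\{m,m+1,\ldots\}$ for all $m$, which is impossible. This proves (b).

The last statement of the theorem follows from Lemma~\ref{dual}.
\end{proof}

We conclude with a question. The non-sober spectra of Corollary~\ref{answers} come from rings constructed out of infinitely many variables, and Theorem~\ref{env} says nothing about sobriety. We do not know whether the injective spectrum of a finitely generated noetherian algebra over a field is always sober. The second Weyl algebra is a natural test case.

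\begin{thebibliography}{99}

\bibitem{Coz} J. H. Cozzens, Homological properties of the ring of differential polynomials, Bull. Amer. Math. Soc. 76 (1970), 75--79.

\bibitem{Gab} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{Gul1} H. Gulliver, The injective spectrum of a right noetherian ring I: Injective spectra and Krull dimension, preprint arXiv:1908.05876.

\bibitem{Gul2} H. Gulliver, The injective spectrum of a right noetherian ring II: Sheaves and torsion theories, preprint arXiv:1908.05880.

\bibitem{Heit} R. C. Heitmann, PID's with specified residue fields, Duke Math. J. 41 (1974), 565--582.

\bibitem{Herzog} I. Herzog, The Ziegler spectrum of a locally coherent Grothendieck category, Proc. London Math. Soc. (3) 74 (1997), 503--558.

\bibitem{Hoc} M. Hochster, Prime ideal structure in commutative rings, Trans. Amer. Math. Soc. 142 (1969), 43--60.

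\bibitem{Krause} H. Krause, The spectrum of a locally coherent category, J. Pure Appl. Algebra 114 (1997), 259--271.

\bibitem{Mat} E. Matlis, Injective modules over Noetherian rings, Pacific J. Math. 8 (1958), 511--528.

\bibitem{MR} J. C. McConnell and J. C. Robson, Noncommutative Noetherian rings, revised edition, Grad. Stud. Math. 30, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{Prest} M. Prest, Purity, spectra and localisation, Encyclopedia Math. Appl. 121, Cambridge Univ. Press, Cambridge, 2009.

\end{thebibliography}

\end{document}
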